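\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\operatorname{e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Gaussian and Poisson laws for uniform distribution on divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the discrepancy of the numbers $\theta d^\alpha$ modulo $1$, where $d$ runs over the divisors of a typical integer $n$. Here $\alpha>0$ and $\theta\ne0$, and $\theta$ satisfies a weak Diophantine condition when $\alpha$ is an integer. The discrepancy divided by $\sqrt{\tau(n)}$ has a limiting distribution on $(0,\infty)$, which is Kuiper's law for all but countably many $\alpha$. Earlier upper bounds, valid in logarithmic density, had the exponents $0.792\ldots$ for $\theta d$ and $0.937\ldots$ for $d^\alpha$ in place of $1/2$. We also prove a central limit theorem for the associated exponential sums, uniformly over unimodular multiplicative coefficients, and we show that the gaps between the points are exponentially distributed for almost all $n$.
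\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results in the literature}

Let $\tau(n)$ be the number of divisors of $n$. The discrepancy of a real arithmetic function $f$ on the divisors of $n$ is
\[
 \Delta(n;f)=\sup_{0\le s<t\le1}
 \big|\#\{d\mid n:s\le\{f(d)\}<t\}-(t-s)\tau(n)\big|.
\]
Following Hall \cite{H1,H2}, one calls $f$ uniformly distributed on divisors if $\Delta(n;f)=o(\tau(n))$ for almost all $n$. Here and below, ``almost all'' refers to natural density.

Tenenbaum \cite{T1} found a criterion of Weyl type for this property. Dupain, Hall and Tenenbaum \cite{DHT} proved that $f(d)=\theta d$ has the property for every irrational $\theta$. Hall and Tenenbaum \cite{HT} treated $f(d)=d^\alpha$ with $\alpha>0$ not an integer. The quantitative theory was developed by Tenenbaum \cite{T2}, who obtained
\begin{equation}\label{eq:old}
 \Delta(n;f)\le\tau(n)^{\kappa+o(1)}
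\end{equation}
on a set of logarithmic density $1$. His exponents are
\[
 \kappa=\frac{\log3}{\log4}=0.792\ldots
 \qquad\text{and}\qquad
 \kappa=1-\frac{\log(12/11)}{\log4}=0.937\ldots,
\]
the first for $\theta d$ under a Diophantine hypothesis, and the second for $d^\alpha$. We know of no later improvement. For $\tau(n)$ independent random points the discrepancy has order $\sqrt{\tau(n)}$, and the problem is to decide whether the divisors behave in the same way.

The random model also predicts that $\min_{d\mid n}\|f(d)\|$ is about $1/\tau(n)$, where $\|\cdot\|$ is the distance to the nearest integer. Kerner and Tenenbaum \cite{KT} proved that this minimum is $\tau(n)^{-1+o(1)}$ for almost all $n$ when $f(d)=\theta d$, again under a Diophantine hypothesis. Such results produce Behrend sequences, that is, sequences of integers greater than $1$ whose multiples have density $1$.

Random behaviour is known in two neighbouring settings. Kurlberg and Lester \cite{KL} established Poisson spacings for the angles of lattice points on almost all admissible circles. Those angles depend additively on the prime factors, whereas $\theta d^\alpha$ does not. Soundararajan and Xu \cite{SX} proved a central limit theorem for exponential sums whose coefficients are a random multiplicative function.

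\subsection{New results}

We call
\[
 f(d)=\theta d^\alpha\qquad(\alpha>0,\ \theta\ne0)
\]
\emph{admissible} if $\alpha$ is not an integer, or if $\alpha$ is an integer and
\begin{equation}\label{eq:dioph}
 \|q\theta\|\gg_\eps\exp(-q^\eps)\qquad(q\ge1)
\end{equation}
for every $\eps>0$. Condition \eqref{eq:dioph} holds for every irrational number that is not a Liouville number, and for many Liouville numbers as well. Our main theorem gives the exact order of the discrepancy, together with a limit law.

\begin{theorem}\label{thm:disc}
Let $f$ be admissible, and let $n$ be chosen uniformly from the positive integers up to $x$. As $x\to\infty$, the ratio $\Delta(n;f)/\sqrt{\tau(n)}$ converges in distribution to a random variable $\mathcal D_\alpha$. The law of $\mathcal D_\alpha$ depends only on $\alpha$, and $0<\mathcal D_\alpha<\infty$ almost surely. In particular, if $\xi(n)\to\infty$, then
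\begin{equation}\label{eq:order}
 \frac{\sqrt{\tau(n)}}{\xi(n)}\le\Delta(n;f)\le\xi(n)\sqrt{\tau(n)}
\end{equation}
for almost all $n$.

Suppose in addition that $r^\alpha$ is irrational for every positive rational $r\ne1$. Then for each $v>0$ the integers with $\Delta(n;f)\le v\sqrt{\tau(n)}$ have density
\begin{equation}\label{eq:Kuiper}
 1-2\sum_{j\ge1}(4j^2v^2-1)e^{-2j^2v^2}.
\end{equation}
\end{theorem}

The expression \eqref{eq:Kuiper} is Kuiper's limit law for independent points on a circle \cite{Ku}. The additional hypothesis excludes only countably many $\alpha$. By the Gelfond--Schneider theorem, it holds for every algebraic irrational $\alpha$. For general $\alpha$, the variable $\mathcal D_\alpha$ is the oscillation of the random Fourier series \eqref{eq:W}.

The underlying exponential sums are Gaussian, and they remain so when multiplicative coefficients are inserted. We write $\e(t)=\exp(2\pi it)$.

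\begin{theorem}\label{thm:clt}
Let $f$ be admissible, and let $g$ be a multiplicative function with $|g|=1$, possibly depending on $x$. If $n$ is chosen uniformly from the positive integers up to $x$, then
\[
 \frac1{\sqrt{\tau(n)}}\sum_{d\mid n}g(d)\e(f(d))
\]
converges in distribution to the complex Gaussian law with density $\pi^{-1}e^{-|z|^2}$.
\end{theorem}

The third theorem concerns the scale $1/\tau(n)$. Place the points $f(d)$, $d\mid n$, on $\mathbb R/\Z$ with multiplicity, and let $\gamma_1,\ldots,\gamma_{\tau(n)}$ be the gaps between consecutive points.

\begin{theorem}\label{thm:poisson}
Let $f$ be admissible. There is a set of integers of density $1$ along which the following hold for every $s>0$.
\begin{enumerate}
\item[\textup{(i)}] For each $j\ge0$, the set of $t\in[0,1)$ for which the arc $[t,t+s/\tau(n)]$ contains exactly $j$ of the points has measure tending to $e^{-s}s^j/j!$.
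\item[\textup{(ii)}] The proportion of $i$ with $\tau(n)\gamma_i>s$ tends to $e^{-s}$.
\end{enumerate}
\end{theorem}

The same estimates show that the integers $d\ge2$ with $\|f(d)\|\le(\log d)^{-\varrho}$ form a Behrend sequence whenever $0<\varrho<\log2$; see Corollary~\ref{cor:Behrend}. A condition of the shape \eqref{eq:dioph} is needed when $\alpha$ is an integer. Section~\ref{sec:sharp} shows that Theorem~\ref{thm:disc} can fail if \eqref{eq:dioph} is assumed only for one $\eps>2/\log2$.

\subsection{Outline of the proofs}

Every statistic above is studied through the sums
\begin{equation}\label{eq:outline}
 \sum_{n\le x}\ \sum_{d_1,\ldots,d_k\mid n}
 \e\big(h_1f(d_1)+\cdots+h_kf(d_k)\big).
\end{equation}
A typical $n$ has about $(\log x)^{\log2}$ divisors. To treat every $k$, we must therefore save an arbitrary power of $\log x$ on the off-diagonal terms.

As in the work of Daboussi and Delange \cite{DD} and of Montgomery and Vaughan \cite{MV}, the cancellation comes from factoring the variable of summation. In a sum over an interval, the primes limit this method to a saving of one logarithm. Among the divisors of a typical $n$, however, only $o(\sqrt{\tau(n)})$ fail to have prime factors in two of three prescribed long ranges. These divisors can be discarded at the outset.

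Write $d_j=m_jb_j$, where $m_j$ contains the very small primes. We split the remaining primes of $n$ according to their range and according to which of the $b_j$ they divide. The phase in \eqref{eq:outline} becomes a sum of monomials in boundedly many variables, and each monomial involves at least two long variables. The Cauchy--Schwarz inequality isolates one monomial and removes all arithmetic weights. The estimates of Weyl and van der Corput then give the required saving.

This fails only when the coefficient of every monomial nearly vanishes. We call such terms resonant. They are governed by the small factors $m_j$ and can be counted directly. For bounded $h_j$ they give the pairings in Wick's formula. For $h_j$ of size $\tau(n)$, those with $h\ne0$ are too few to affect the local correlations.

\subsection{Notation}

The admissible function $f$ is fixed, $x$ is large, and
\[
 L=\log x,\qquad \ell=\log L.
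\]
The letter $p$ is reserved for primes, $v_p$ is the $p$-adic valuation, $\omega(n)$ is the number of distinct prime factors of $n$, and $t_+=\max(t,0)$. An estimate containing $L^{-A}$ is asserted for every fixed $A>0$. Implied constants may depend on $f$, on $A$, and on parameters described as fixed. They never depend on the multiplicative coefficients.

\subsection{Organization of the paper}

Section~\ref{sec:lemmas} states the classical estimates we use, sets up the typical factorization, and bounds a multilinear sum. Section~\ref{sec:tuples} treats \eqref{eq:outline} and computes moments. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:sharp} examines their hypotheses, and Section~\ref{sec:end} lists questions that remain.

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Imported estimates}

\begin{proposition}\label{prop:import}
The following statements hold.
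\begin{enumerate}
\item[\textup{(i)}] Let $U_1,\ldots,U_r$ be nonempty finite sets of positive integers. Let $a_1,\ldots,a_r$ be functions on $U_1\times\cdots\times U_r$, with $|a_i|\le1$ and $a_i$ independent of the $i$th coordinate. For real $\beta$,
\[
 \Big|\operatorname*{avg}_{u}\,\e\big(\beta(u_1\cdots u_r)^\alpha\big)\prod_ia_i(u)\Big|^{2^r}
 \le\operatorname*{avg}_{u,u'}\,\e\Big(\beta\prod_i\big(u_i^\alpha-(u_i')^\alpha\big)\Big).
\]
\item[\textup{(ii)}] Let $\alpha\notin\Z$ and $C\ge1$ be fixed. There is $c\in(0,1)$ such that, if $G\ge1$ and $F=|\lambda|G^\alpha$ satisfies $1\le F\le G^C$, then
\[
 \sum_{G<u\le2G}\e(\lambda u^\alpha)\ll G^{1-c}+G/F.
\]
\item[\textup{(iii)}] If $(a,q)=1$, $|\gamma-a/q|\le q^{-2}$ and $D,G\ge1$, then
\[
 \sum_{1\le v\le D}\min\big(G,\|\gamma v\|^{-1}\big)\ll(D/q+1)(G+q\log2q).
\]
\item[\textup{(iv)}] For every arc $I\subset\mathbb R/\Z$ and integer $K\ge1$, there are real trigonometric polynomials $S^\pm$ of degree at most $K$ with
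\[
 S^-\le\ind_I\le S^+,\qquad
 \widehat{S^\pm}(0)=|I|\pm\frac1{K+1},\qquad
 |\widehat{S^\pm}(h)|\le|I|+\frac1{K+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the box norm inequality of Gowers, obtained by one application of Cauchy--Schwarz in each coordinate; see \cite[Appendix~B]{GT}. For (ii), \cite[Theorem~2.9]{GK} gives the bound $G(F/G^j)^{1/(2^j-2)}+G/F$ for every fixed $j\ge2$, and we take $j\ge C+1$. Part (iii) is the standard lemma behind Weyl's inequality; see \cite[Chapter~3]{Mo}. The polynomials in (iv) are those of Selberg \cite[Chapter~1]{Mo}.
\end{proof}

\subsection{Regular integers and good divisors}

Let $B=B(x)\le\log\ell$ be an integer tending to infinity, and put
\[
 y=L^B,\qquad Y=y^{B^2},\qquad\eta=\exp(-L^{1/20}).
\]
If $\alpha$ is an integer, we let $B$ grow so slowly that
\begin{equation}\label{eq:minor}
 \|q\theta\|\ge\eta\qquad(1\le q\le Y).
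\end{equation}
This is possible because, for each fixed $B$, condition \eqref{eq:dioph} with $\eps=1/(21B^3)$ gives \eqref{eq:minor} for all large $x$. Next put
\[
 z_1=\exp(L^{1/10}),\qquad z_2=\exp(L^{4/10}),\qquad z_3=\exp(L^{7/10}).
\]
In the list
\begin{equation}\label{eq:scales}
 L,\quad y,\quad y^B,\quad Y,\quad\eta^{-1},\quad z_1,
\end{equation}
each term eventually exceeds any fixed power of the preceding one.

Let $\PP_0,\PP_1,\PP_2,\PP_3$ be the sets of primes in $(y,z_1]$, $(z_1,z_2]$, $(z_2,z_3]$ and $(z_3,x]$. Let $\omega_i(n)$ be the number of primes of $\PP_i$ dividing $n$. Write $n=n_0n_1$, where the prime factors of $n_0$ are at most $y$ and those of $n_1$ exceed $y$. We call $n\le x$ \emph{regular} if $n_1$ is squarefree and
\begin{equation}\label{eq:regular}
 n_0\le y^B,\qquad\tau(n_0)\le\ell^2,\qquad
 |\omega_i(n)-c_i\ell|\le\ell^{2/3}\quad(0\le i\le3),
\end{equation}
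where $c_0=1/10$ and $c_1=c_2=c_3=3/10$. The set of regular integers is $\RR$, and $\langle\cdot\rangle$ denotes the mean over $n\in\RR$. An integer is \emph{good} if it has prime factors in at least two of $\PP_1,\PP_2,\PP_3$.

\begin{lemma}\label{lem:regular}
We have $\#\RR\sim x$. Uniformly for $n\in\RR$, we have $\tau(n)=L^{\log2+o(1)}$, and at most $\tau(n)^{9/20}$ divisors of $n$ are not good.
\end{lemma}

\begin{proof}
The means of $\log n_0$ and $\tau(n_0)$ over $n\le x$ are both $O(\log y)=O(B\ell)$. The first two conditions in \eqref{eq:regular} therefore fail for $O(x/B+xB/\ell)$ integers. Only $O(x/y)$ integers up to $x$ are divisible by the square of a prime exceeding $y$. Since $\sum_{p\in\PP_i}1/p=c_i\ell+O(\log\ell)$, the Tur\'an--Kubilius inequality shows that the last condition fails for $O(x\ell^{-1/3})$ integers.

For regular $n$ we have $\tau(n)=\tau(n_0)2^{\omega_0(n)+\cdots+\omega_3(n)}=2^{(1+o(1))\ell}$. The number of divisors that are not good is at most
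\[
 \tau(n_0)\sum_{i=1}^32^{\omega_0(n)+\omega_i(n)}=2^{(2/5+o(1))\ell}.\qedhere
\]
\end{proof}

\subsection{A multilinear sum}

\begin{lemma}\label{lem:multi}
Fix $r\ge2$. Let $G_1,\ldots,G_r$ be integers in $[y/2,x]$ with $G=G_1\cdots G_r\ge z_1$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $\alpha\notin\Z$ and $\eta^{-1}\le|\beta|G^\alpha\le G^{\alpha+1}$;
\item[\textup{(b)}] $\alpha\in\Z$ and $\beta=\theta\lambda$ for an integer $\lambda$ with $0<|\lambda|\le\sqrt Y$.
\end{enumerate}
If $|a_i|\le1$ and $a_i(u)$ is independent of $u_i$ for each $i$, then
\[
 \sum_{\substack{G_i<u_i\le2G_i\\1\le i\le r}}
 \e\big(\beta(u_1\cdots u_r)^\alpha\big)\prod_ia_i(u)\ll GL^{-A}.
\]
\end{lemma}

\begin{proof}
We may suppose that $G_1$ is the largest of the $G_i$. Let $U$ be the right side of Proposition~\ref{prop:import}(i). It is enough to show that $U\ll L^{-A}$.

In case (a), $U$ is the average over $u_i,u_i'$ with $i\ge2$ of
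\[
 \Big|G_1^{-1}\sum_{G_1<u\le2G_1}\e(\mu u^\alpha)\Big|^2,
 \qquad\mu=\beta\prod_{i\ge2}\big(u_i^\alpha-(u_i')^\alpha\big).
\]
The proportion of choices with $|u_i-u_i'|\le G_i/y$ for some $i$ is $O(1/y)$. For the other choices, $F=|\mu|G_1^\alpha$ satisfies
\[
 y^{-r}\eta^{-1}\ll F\ll G^{\alpha+1}\le G_1^{r(\alpha+1)}.
\]
Hence $F\ge y$, and Proposition~\ref{prop:import}(ii) gives $U\ll y^{-c}\ll L^{-A}$.

In case (b) we use Weyl differencing. For a real polynomial $P$ in $r$ variables, let $M(P)$ be the maximum of $G^{-1}|\sum\e(P(u))|$ over all sub-boxes of $\prod_i(G_i,2G_i]$. Let $\partial_{i,v}P$ be the difference of $P$ with step $v$ in the $i$th variable. Cauchy--Schwarz in the other variables gives
\begin{equation}\label{eq:difference}
 M(P)^2\le G_i^{-1}\sum_{|v|<G_i}M(\partial_{i,v}P).
\end{equation}
Fix $u'$ and take $P(u)=\beta\prod_i(u_i^\alpha-(u_i')^\alpha)$. Apply \eqref{eq:difference} $\alpha-1$ times with $i=1$, and $\alpha$ times with each $i\ge2$. After these $s=r\alpha-1$ steps, the polynomial is linear in $u_1$ with slope $\gamma v_1\cdots v_s$, where $\gamma=(\alpha!)^r\beta$. The product of the bounds for the $|v_j|$ is $D=G^\alpha/G_1\ge y/2$. The terms in which some $v_j$ vanishes contribute $O(1/y)$. Therefore
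\begin{equation}\label{eq:weyl}
 U^{2^s}\ll\frac1y+\frac1D\sum_{1\le v\le D}\tau_s(v)
 \min\Big(1,\frac1{G_1\|\gamma v\|}\Big),
\end{equation}
where $\tau_s$ is the $s$-fold divisor function.

Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le G^\alpha/y$ and $|q\gamma-a|\le y/G^\alpha<\eta$. By \eqref{eq:minor} we have $q(\alpha!)^r|\lambda|>Y$, so that $q>y$. Proposition~\ref{prop:import}(iii) now yields
\[
 \frac1D\sum_{1\le v\le D}\min\Big(1,\frac1{G_1\|\gamma v\|}\Big)
 \ll\Big(\frac1q+\frac1D+\frac1{G_1}+\frac q{G^\alpha}\Big)L\ll\frac Ly.
\]
Since $\sum_{v\le D}\tau_s(v)^2\ll DL^{s^2}$, Cauchy--Schwarz bounds the right side of \eqref{eq:weyl} by $O(L^{s^2}y^{-1/2})$. This is $O(L^{-A})$ by \eqref{eq:scales}.
\end{proof}

\subsection{Near coincidences}

Two distinct positive fractions with numerators and denominators at most $y^B$ lie in $[y^{-B},y^B]$ and differ by at least $y^{-2B}$. By the mean value theorem and \eqref{eq:scales}, such fractions satisfy
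\begin{equation}\label{eq:spacing}
 |(u/v)^\alpha-(u'/v')^\alpha|>2\eta.
\end{equation}
For positive integers $h,h'$ there is consequently at most one coprime pair $u,v\le y^B$ with $|h(u/v)^\alpha-h'|<\eta$. Put $Q(h,h')=uv$ if this pair exists, and $Q(h,h')=\infty$ otherwise. For $n\in\RR$ define
\[
 \rho_n(h,h')=\frac1{\tau(n_0)}
 \#\big\{m,m'\mid n_0:|hm^\alpha-h'(m')^\alpha|<\eta\big\}.
\]

\begin{lemma}\label{lem:near}
Every pair counted by $\rho_n(h,h')$ has $m/m'=u/v$, where $u,v$ is the pair just described. Moreover,
\[
 \rho_n(h,h')\le1,\qquad\langle\rho_n(h,h')\rangle\ll\frac1{Q(h,h')},
 \qquad\sum_{h,h'\le H}\frac1{Q(h,h')}\ll H\log^2(2H)
\]
for every $H\ge1$.
\end{lemma}

\begin{proof}
The first assertion follows on dividing by $(m')^\alpha\ge1$. It shows that $m$ determines $m'$, and that $\rho_n(h,h')=0$ unless $uv\mid n$. This gives the first two bounds. Finally, $h$, $u$ and $v$ determine $h'$. The terms with $Q(h,h')\le H$ thus contribute at most $H\sum_{uv\le H}1/(uv)$, and the other terms contribute at most $H$.
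\end{proof}

\section{Sums over tuples of divisors}\label{sec:tuples}

\subsection{Integers without small prime factors}

The next estimate is the source of all the cancellation in the paper.

\begin{proposition}\label{prop:rough}
Fix $k\ge1$. Let $\lambda_1,\ldots,\lambda_k$ be real numbers with $\eta\le\max_j|\lambda_j|\le\sqrt Y$, and suppose that they are integers if $\alpha$ is an integer. Let $g_1,\ldots,g_k$ be multiplicative with $|g_j|\le1$. Let $1\le X\le x$, and let $\nu_0,\ldots,\nu_3\ge0$ be integers. Then
\[
 \sum_{n\le X}\ \sum_{b_1,\ldots,b_k\mid n}
 \prod_{j=1}^kg_j(b_j)\e(\theta\lambda_jb_j^\alpha)\ll XL^{-A}.
\]
Here $n$ is squarefree, has no prime factor up to $y$, and satisfies $\omega_i(n)=\nu_i$ for each $i$. The $b_j$ are distinct and good.
\end{proposition}

\begin{proof}
We first separate the variables. For $0\le i\le3$ and $T\subseteq\{1,\ldots,k\}$, let $u_{i,T}$ be the product of the primes $p\in\PP_i$ dividing $n$ for which $\{j:p\mid b_j\}=T$. There are $R=2^{k+2}$ indices $\iota=(i,T)$, and
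\[
 n=\prod_{i,T}u_{i,T},\qquad b_j=\prod_i\prod_{T\ni j}u_{i,T}.
\]
This identifies the tuples $(n,b_1,\ldots,b_k)$ with tuples of pairwise coprime squarefree integers $u_{i,T}$ composed of primes from $\PP_i$. Each $u_\iota$ equals $1$ or exceeds $y$.

Fix the set $J$ of indices with $u_\iota>1$. For each $\iota\in J$, fix $\omega(u_\iota)$ and the power of two $G_\iota$ with $G_\iota<u_\iota\le2G_\iota$. There are $O(L^{2R})$ choices, so it suffices to treat one that contributes to the sum. For such a choice $\prod_{\iota\in J}G_\iota\le X$. Put
\[
 I_j=\{(i,T)\in J:j\in T\}.
\]
The $b_j$ are distinct exactly when the $I_j$ are distinct. The goodness of $b_j$ and the conditions $\omega_i(n)=\nu_i$ also depend only on the data just fixed. Goodness implies
\begin{equation}\label{eq:twolong}
 |I_j|\ge2,\qquad\prod_{\iota\in I_j}G_\iota\ge z_1.
\end{equation}
By multiplicativity, the coefficients and the conditions on individual variables combine into a product $\prod_\iota c_\iota(u_\iota)$. Here $|c_\iota|\le1$, and $c_\iota$ vanishes at integers with a prime factor up to $y$.

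Two joint conditions remain. We drop coprimality at a cost of
\[
 \ll\Big(\prod_\iota G_\iota\Big)\sum_{p>y}p^{-2}\ll X/y.
\]
To remove the condition $n\le X$, put $X'=\lfloor X\rfloor+1/2$. For integers $1\le n\le2^RX$,
\[
 \ind_{n\le X}=\int_{-x^3}^{x^3}n^{it}\,\frac{\sin(t\log X')}{\pi t}\,dt+O(x^{-2}).
\]
The kernel has $L^1$ norm $O(L)$, and $n^{it}$ can be absorbed into the $c_\iota$. It is therefore enough to prove
\begin{equation}\label{eq:separated}
 \sum_{\substack{G_\iota<u_\iota\le2G_\iota\\\iota\in J}}
 \e\Big(\theta\sum_j\lambda_j\prod_{\iota\in I_j}u_\iota^\alpha\Big)
 \prod_{\iota\in J}c_\iota(u_\iota)\ll L^{-A}\prod_{\iota\in J}G_\iota.
\end{equation}

We now select one monomial. If $\alpha\in\Z$, choose $j$ so that $I_j$ is maximal under inclusion among the sets with $\lambda_j\ne0$. If $\alpha\notin\Z$, put
\[
 \Theta_j=|\lambda_j|\prod_{\iota\in I_j}G_\iota^\alpha,
 \qquad K=k\,2^{\alpha R+1},
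\]
and choose $j$ to maximize $K^{|I_j|}\Theta_j$. In both cases fix the variables outside $I_j$, and let $G=\prod_{\iota\in I_j}G_\iota$.

If $I_{j'}$ does not contain $I_j$, the $j'$th monomial omits one of the remaining variables. So does each $c_\iota$, by \eqref{eq:twolong}. These factors can all be included in the functions $a_i$ of Lemma~\ref{lem:multi}. The rest of the phase is $\beta\prod_{\iota\in I_j}u_\iota^\alpha$, where
\begin{equation}\label{eq:beta}
 \beta=\theta\sum_{j':\,I_{j'}\supseteq I_j}\lambda_{j'}
 \prod_{\iota\in I_{j'}\setminus I_j}u_\iota^\alpha.
\end{equation}
If $\alpha\in\Z$, then $\beta=\theta\lambda_j$, and hypothesis (b) of the lemma holds.

If $\alpha\notin\Z$, each term with $j'\ne j$ in the sum in \eqref{eq:beta} has $|I_{j'}|>|I_j|$. Its modulus is therefore at most
\[
 2^{\alpha R}\Theta_{j'}G^{-\alpha}\le2^{\alpha R}K^{-1}\Theta_jG^{-\alpha}=\frac{|\lambda_j|}{2k}.
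\]
Hence $|\beta|G^\alpha\asymp\Theta_j$. By the choice of $j$ and \eqref{eq:twolong},
\[
 K^{-R}\eta z_1^\alpha\le\Theta_j\le\sqrt Y\,G^\alpha.
\]
Hypothesis (a) follows from \eqref{eq:scales}. In either case, Lemma~\ref{lem:multi} and summation over the fixed variables give \eqref{eq:separated}.
\end{proof}

\subsection{Non-resonant tuples}

Let $n\in\RR$, and let $\mathbf d=(d_1,\ldots,d_k)$ be a tuple of good divisors of $n$, with repetitions allowed. Write $d_j=m_jb_j$ with $m_j\mid n_0$ and $b_j\mid n_1$. Partition $\{1,\ldots,k\}$ into \emph{blocks} by putting $i$ and $j$ together when $b_i=b_j$. The \emph{type} of $(n,\mathbf d)$ consists of this partition and the numbers
\[
 n_0,\qquad\omega_0(n),\ldots,\omega_3(n),\qquad m_1,\ldots,m_k.
\]
The type determines $\tau(n)$, and it determines which of the $d_j$ are equal. Given $h\in\Z^k$ and a block $C$, put
\[
 \lambda_C=\sum_{j\in C}h_jm_j^\alpha.
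\]
We say that $\mathbf d$ is \emph{resonant} for $h$ if $|\lambda_C|<\eta$ for every block $C$.

\begin{proposition}\label{prop:nonres}
Fix $k\ge1$, and let $h\in\Z^k$ with $|h_j|\le L^2$. Let $g_1,\ldots,g_k$ be multiplicative with $|g_j|\le1$. Let $w(n,\mathbf d)$ depend only on the type, with $|w|\le1$. Then
\[
 \Big\langle\sum_{\mathbf d}w(n,\mathbf d)
 \prod_{j=1}^kg_j(d_j)\e\big(h_jf(d_j)\big)\Big\rangle\ll L^{-A},
\]
where $\mathbf d$ runs over the tuples of good divisors of $n$ that are not resonant for $h$.
\end{proposition}

\begin{proof}
Resonance depends only on $h$ and the type. Given that $n_1$ is squarefree, regularity depends only on $n_0$ and the $\omega_i(n)$. Apart from a factor of modulus at most $1$, the terms of one non-resonant type therefore form a sum covered by Proposition~\ref{prop:rough}. In it $X=x/n_0$, and each block $C$ supplies one divisor, with coefficient $\lambda_C$ and multiplicative function $\prod_{j\in C}g_j$. The size hypothesis holds because $|\lambda_C|\le kL^2y^{\alpha B}\le\sqrt Y$.

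Each type thus contributes $O(xL^{-A}/n_0)$ to the sum over $n$. There are $O(\ell^{2k+4})$ types with a given $n_0$, and $\sum1/n_0\ll\log y$. The result follows since $A$ is arbitrary.
\end{proof}

\subsection{Moments}

We first describe the limiting objects. Let $V_p$ be independent random variables with
\[
 \mathbb P(V_p=j)=(1-1/p)p^{-j}\qquad(j\ge0).
\]
If $h'/h=(u/v)^\alpha$ with coprime positive integers $u,v$, put
\begin{equation}\label{eq:Gamma}
 \Gamma(h,h')=\prod_{p\mid uv}\Big(1-\frac{v_p(uv)}{V_p+1}\Big)_+,
\end{equation}
and otherwise put $\Gamma(h,h')=0$. Any finite submatrix of $\Gamma$ involves finitely many primes. If $v_p(n)=V_p$ at those primes, its entries are
\[
 \frac1{\tau(n)}\#\big(\{hd^\alpha:d\mid n\}\cap\{h'd^\alpha:d\mid n\}\big).
\]
It is therefore a Gram matrix, and so is positive semidefinite.

Conditionally on $(V_p)$, let $(X_h)_{h\ge1}$ be a centred, circularly symmetric complex Gaussian sequence with covariance $\Gamma$. Since $\Gamma(h,h)=1$, each $X_h$ is a standard complex Gaussian. Wick's formula gives
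\begin{equation}\label{eq:Wick}
 \E\prod_{i=1}^kX_{h_i}\prod_{j=1}^{k'}\overline{X_{h_j'}}
 =\ind_{k=k'}\sum_{\sigma\in S_k}\E\prod_{i=1}^k\Gamma(h_i,h'_{\sigma(i)}).
\end{equation}

For a multiplicative function $g$ with $|g|=1$, define
\[
 Z_n(h)=\frac1{\sqrt{\tau(n)}}\sum_{\substack{d\mid n\\d\text{ good}}}g(d)\e(hf(d)).
\]

\begin{proposition}\label{prop:moments}
Let $k,k'\ge0$ be fixed.
\begin{enumerate}
\item[\textup{(i)}] Uniformly in $g$, we have $\langle Z_n(1)^k\overline{Z_n(1)}{}^{k'}\rangle=k!\,\ind_{k=k'}+o(1)$.
\item[\textup{(ii)}] If $g=1$ and the positive integers $h_i,h_j'$ are fixed, then
\begin{equation}\label{eq:mixed}
 \Big\langle\prod_{i=1}^kZ_n(h_i)\prod_{j=1}^{k'}\overline{Z_n(h_j')}\Big\rangle
\end{equation}
tends to \eqref{eq:Wick}.
\item[\textup{(iii)}] If $g=1$, then uniformly for $1\le h_i\le L^2$,
\begin{align}
 \big\langle Z_n(h_1)\overline{Z_n(h_2)}\big\rangle
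 &\ll\frac1{Q(h_1,h_2)}+L^{-A},\label{eq:second}\\
 \big\langle Z_n(h_1)Z_n(h_2)\overline{Z_n(h_3)Z_n(h_4)}\big\rangle
 &\ll\frac1{Q(h_1,h_3)}+\frac1{Q(h_1,h_4)}+L^{-1/4}.\label{eq:fourth}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=k+k'$, which we may assume positive. Expand \eqref{eq:mixed}, with any frequencies in $[1,L^2]$, as a sum over $s$-tuples of good divisors. Apply Proposition~\ref{prop:nonres} with $w=\tau(n)^{-s/2}$ and frequency vector $(h_1,\ldots,h_k,-h_1',\ldots,-h_{k'}')$. The non-resonant tuples contribute $O(L^{-A})$.

In a resonant tuple each block contains frequencies of both signs, since otherwise $|\lambda_C|\ge1$. If some block has at least three elements, there are at most $(s-1)/2$ blocks. By Lemma~\ref{lem:regular}, these tuples contribute
\[
 \ll\big\langle\tau(n)^{-s/2}\tau(n_0)^s\tau(n)^{(s-1)/2}\big\rangle\ll L^{-1/4}.
\]
They do not occur when $s=2$.

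In the remaining tuples $k=k'$, and the blocks pair $h_i$ with $-h'_{\sigma(i)}$ for a permutation $\sigma$. Let $t$ be the number of good divisors of $n_1$, so that $t=(1+o(1))\tau(n_1)$. For given $n$ and $\sigma$, the number of these tuples divided by $\tau(n)^k$ is
\begin{equation}\label{eq:paired}
 \frac{t(t-1)\cdots(t-k+1)}{\tau(n_1)^k}
 \prod_{i=1}^k\rho_n(h_i,h'_{\sigma(i)}).
\end{equation}
The first factor is at most $1$ and tends to $1$. Part (iii) now follows from Lemma~\ref{lem:near}.

If all frequencies equal $1$, that lemma shows that paired divisors are equal. Each paired tuple then has summand $1$, and $\rho_n(1,1)=1$. This proves (i).

For (ii), consider a fixed pair $h,h'$. If $h'/h$ is not the $\alpha$th power of a rational, then $Q(h,h')\to\infty$ because $\eta\to0$. Every permutation using this pair contributes $o(1)$, in agreement with $\Gamma(h,h')=0$. Suppose instead that $h'/h=(u/v)^\alpha$ with $(u,v)=1$. For large $x$, the pairs counted by $\rho_n(h,h')$ are exactly $(m,m')=(ua,va)$ with $uva\mid n_0$. They satisfy $hm^\alpha=h'(m')^\alpha$, so their phases cancel, and
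\[
 \rho_n(h,h')=\prod_{p\mid uv}\Big(1-\frac{v_p(uv)}{v_p(n)+1}\Big)_+.
\]
Any finite collection of the $v_p(n)$ converges jointly in distribution to the corresponding $V_p$. Averaging \eqref{eq:paired} and summing over $\sigma$ proves (ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By Lemma~\ref{lem:regular}, we may take $n$ uniformly from $\RR$ throughout.

\subsection{Proofs of Theorems~\ref{thm:disc} and~\ref{thm:clt}}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The normalized sum in the theorem differs from $Z_n(1)$ by at most $\tau(n)^{-1/20}$. By Proposition~\ref{prop:moments}(i), the mixed moments of $Z_n(1)$ tend to those of a standard complex Gaussian. The method of moments completes the proof.
\end{proof}

From now on $g=1$. Write $\osc F=\sup F-\inf F$. We shall show that
\begin{equation}\label{eq:W}
 W_H(t)=\sum_{h\le H}\frac{\operatorname{Im}(X_h\e(-ht))}{\pi h}
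\end{equation}
almost surely converges uniformly to a function $W$ as $H$ runs through the powers of two, and that Theorem~\ref{thm:disc} holds with $\mathcal D_\alpha=\osc W$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Put $\psi(t)=1/2-\{t\}$ and
\[
 E_n(t)=\frac1{\sqrt{\tau(n)}}\sum_{\substack{d\mid n\\d\text{ good}}}\psi(f(d)-t).
\]
For $0\le s<t\le1$ we have $\ind_{[s,t)}(\{z\})-(t-s)=\psi(z-s)-\psi(z-t)$. Hence, by Lemma~\ref{lem:regular},
\[
 \frac{\Delta(n;f)}{\sqrt{\tau(n)}}=\osc E_n+O(\tau(n)^{-1/20}).
\]

We next truncate the Fourier series of $E_n$. For $v\ge0$ we have $E_n(t+v)\le E_n(t)+v\sqrt{\tau(n)}$. The mean of $E_n$ on $[t,t+1/L]$ is therefore at most $E_n(t)+\sqrt{\tau(n)}/L$, and its mean on $[t-1/L,t]$ is at least $E_n(t)-\sqrt{\tau(n)}/L$. So averaging $E_n$ over centred intervals of length $1/L$ changes its oscillation by $o(1)$. The averaged function is
\[
 \sum_{h\ge1}\kappa_h\frac{\operatorname{Im}(Z_n(h)\e(-ht))}{\pi h},
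 \qquad\kappa_h=\frac{\sin(\pi h/L)}{\pi h/L}.
\]
Let $E_{n,H}$ be the part of this series with $h\le H$, and let $H_*$ be the largest power of two not exceeding $L^2$. The terms with $h>H_*$ contribute $O(\sqrt{\tau(n)}/L)$. Consequently
\begin{equation}\label{eq:truncated}
 \frac{\Delta(n;f)}{\sqrt{\tau(n)}}=\osc E_{n,H_*}+o(1).
\end{equation}

The intermediate frequencies are controlled by fourth moments, as in the classical theory of random Fourier series. For a power of two $H<H_*$, put
\[
 P_H(t)=\sum_{H<h\le2H}\frac{\kappa_h}hZ_n(h)\e(-ht).
\]
The polynomial $P_H^2$ has at most $2H$ nonzero coefficients, so $\|P_H\|_\infty^4\le2H\int_0^1|P_H|^4$ by Cauchy--Schwarz and Parseval. Using \eqref{eq:fourth} and Lemma~\ref{lem:near}, we obtain
\begin{align*}
 \big\langle\|P_H\|_\infty^4\big\rangle
 &\ll H^{-3}\sum_{\substack{H<h_i\le2H\\h_1+h_2=h_3+h_4}}
 \Big(\frac1{Q(h_1,h_3)}+\frac1{Q(h_1,h_4)}+L^{-1/4}\Big)\\
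 &\ll\frac{\log^2(2H)}H+L^{-1/4}.
\end{align*}
It follows that
\begin{equation}\label{eq:block}
 \big\langle\|E_{n,2H}-E_{n,H}\|_\infty\big\rangle\ll H^{-1/5}+L^{-1/16}.
\end{equation}
There are $O(\ell)$ powers of two below $H_*$. For each fixed power of two $H$ we thus have
\begin{equation}\label{eq:tail}
 \big\langle\|E_{n,H_*}-E_{n,H}\|_\infty\big\rangle\ll H^{-1/5}+o(1),
\end{equation}
with an implied constant independent of $H$.

The vector $(X_h)_{h\le H}$ has Gaussian coordinates, so its law is determined by its moments. By Proposition~\ref{prop:moments}(ii), $(Z_n(h))_{h\le H}$ converges to it in distribution. Since $\kappa_h\to1$ for fixed $h$, the function $E_{n,H}$ converges in distribution to $W_H$ in the uniform norm. Letting $x\to\infty$ in \eqref{eq:block} and applying Fatou's lemma gives $\E\|W_{2H}-W_H\|_\infty\ll H^{-1/5}$. Hence $W$ exists and is almost surely continuous. Now \eqref{eq:truncated}, \eqref{eq:tail} and the approximation theorem \cite[Theorem~3.2]{Bi} show that $\Delta(n;f)/\sqrt{\tau(n)}$ converges in distribution to $\osc W$.

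The first Fourier coefficient of $W$ has modulus $|X_1|/(2\pi)$. Therefore
\begin{equation}\label{eq:lower}
 \osc W\ge\frac{|X_1|}{2\pi}>0
\end{equation}
almost surely, and \eqref{eq:order} follows.

Under the additional hypothesis on $\alpha$, the matrix $\Gamma$ is the identity and the $X_h$ are independent. Then $W$ is a centred Gaussian process, and for $0\le s\le t\le1$,
\[
 \E\big(W(t)-W(s)\big)^2
 =\sum_{h\ge1}\frac{1-\cos2\pi h(t-s)}{\pi^2h^2}=(t-s)(1-t+s).
\]
Thus $W-W(0)$ is a Brownian bridge. Its range has the distribution function \eqref{eq:Kuiper}, by \cite{Ku}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

In this subsection we abbreviate $\tau(n)$ to $\tau$.

\begin{lemma}\label{lem:local}
Fix $k,M\ge1$. Let $\phi_1,\ldots,\phi_k$ be real trigonometric polynomials of degree at most $M\tau$, with Fourier coefficients $O(1/\tau)$, that depend on $n$ only through $\tau$. Put
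\[
 \Sigma_n(\phi_1,\ldots,\phi_k)
 =\int_0^1\sum_{d_1,\ldots,d_k}\prod_{j=1}^k\phi_j(f(d_j)-t)\,dt,
\]
where the $d_j$ are distinct good divisors of $n$. Then
\[
 \Big\langle\Big|\Sigma_n(\phi_1,\ldots,\phi_k)
 -\prod_{j=1}^k\tau\widehat{\phi_j}(0)\Big|^2\Big\rangle=o(1).
\]
\end{lemma}

\begin{proof}
Fourier expansion gives
\[
 \Sigma_n=\sum_{h_1+\cdots+h_k=0}\ \prod_j\widehat{\phi_j}(h_j)
 \sum_{d_1,\ldots,d_k}\e\Big(\sum_jh_jf(d_j)\Big).
\]
By Lemma~\ref{lem:regular}, the term $h=0$ is $\prod_j\tau\widehat{\phi_j}(0)+o(1)$. Let $\Sigma_n'$ be the sum of the other terms, which is real. We expand its square as a sum over $h\in\Z^{2k}$ and $2k$-tuples of good divisors.

There are $O(L^{2k})$ possible vectors $h$, since $M\tau\le L$. For each of them, the Fourier coefficients and the distinctness conditions depend only on the type. By Proposition~\ref{prop:nonres}, the non-resonant terms contribute $O(L^{-A})$ to $\langle(\Sigma_n')^2\rangle$.

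To count the resonant terms, fix $n$, the $m_j$, and a partition into $r$ blocks. There are at most $\tau^r$ choices for the $b_j$. We claim that there are $O(\tau^{2k-r-1})$ choices for $h$.

Some $i\le k$ has $h_i\ne0$, and we fix such an index. By resonance, its block $C$ contains another index $i'$. Mark $i$ and $i'$, and mark one index in each other block. The $2k-r-1$ unmarked coordinates can be chosen in $O(\tau^{2k-r-1})$ ways. In a block other than $C$, resonance then determines the marked coordinate, because its coefficient is at least $1$.

If $i'>k$, the relation $h_1+\cdots+h_k=0$ determines $h_i$, and $|\lambda_C|<\eta$ then determines $h_{i'}$. If $i'\le k$, the relation determines $h_i+h_{i'}$. In this case $d_i\ne d_{i'}$ and $b_i=b_{i'}$, so $m_i\ne m_{i'}$. By \eqref{eq:spacing}, at most one value of $h_i$ gives $|\lambda_C|<\eta$. This proves the claim.

Each term has size $O(\tau^{-2k})$, and there are at most $\ell^{4k}$ choices for the $m_j$. The resonant terms therefore contribute $O(\ell^{4k}/\tau)=o(1)$.
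\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Fix $s>0$, and let $N_n(t)$ be the number of good divisors with $f(d)\in[t,t+s/\tau]$ modulo $1$. Its $k$th factorial moment is
\[
 \mu_k(n)=\int_0^1N_n(t)(N_n(t)-1)\cdots(N_n(t)-k+1)\,dt.
\]
Fix a positive integer $M$, and take $S^\pm$ from Proposition~\ref{prop:import}(iv) with $I=[0,s/\tau]$ and $K=M\tau-1$. Then $\tau\widehat{S^\pm}(0)=s\pm1/M$. Replacing the factors $\ind_I$ by $S^+$ one at a time gives
\[
 0\le\Sigma_n(S^+,\ldots,S^+)-\mu_k(n)
 \le k\,\Sigma_n(S^+-S^-,S^+,\ldots,S^+).
\]
By Lemma~\ref{lem:local}, the first $\Sigma_n$ tends in probability to $(s+1/M)^k$, and the right side tends to $2kM^{-1}(s+1/M)^{k-1}$. As $M$ is arbitrary, $\mu_k(n)\to s^k$ in probability for every $k$.

The Bonferroni inequalities now show that the measure of $\{t:N_n(t)=j\}$ tends in probability to $e^{-s}s^j/j!$. Restoring the divisors that are not good changes the count on a set of measure at most $s\tau^{-11/20}$. The resulting statistic depends on $n$ alone, and no longer on $x$. A diagonal argument gives one set of density $1$ along which (i) holds for all $j$ and all positive rational $s$. The counts for $s$ and $s'$ differ on a set of measure at most $|s-s'|$, so (i) holds for every $s>0$.

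The measure in (i) with $j=0$ equals
\[
 \frac1\tau\sum_i(\tau\gamma_i-s)_+.
\]
These convex functions of $s$ converge to $e^{-s}$. Their right derivatives therefore converge to $-e^{-s}$, which is (ii).
\end{proof}

\subsection{Behrend sequences}

\begin{corollary}\label{cor:Behrend}
Let $f$ be admissible, let $t$ be real, and let $0<\varrho<\log2$. Then almost every $n$ has a divisor $d\ge2$ with $\|f(d)-t\|\le(\log n)^{-\varrho}$. In particular, the integers $d\ge2$ with $\|f(d)-t\|\le(\log d)^{-\varrho}$ form a Behrend sequence.
\end{corollary}

\begin{proof}
Let $I$ be the arc of length $\delta=L^{-\varrho}$ centred at $t$, and take $S^-$ from Proposition~\ref{prop:import}(iv) with $K=\lceil2/\delta\rceil$. The number of good divisors with $f(d)\in I$ is at least
\[
 \frac{\delta\tau(n)}3-2\sqrt{\tau(n)}\,|T_n|,
 \qquad T_n=\sum_{1\le h\le K}\widehat{S^-}(h)Z_n(h).
\]
By \eqref{eq:second} and Lemma~\ref{lem:near}, $\langle|T_n|^2\rangle\ll\delta\ell^2$. Thus $|T_n|\le\sqrt\delta\,\ell^2$ for all but $o(x)$ regular integers. Since $\delta\tau(n)=L^{\log2-\varrho+o(1)}$, the lower bound is positive for these integers.
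\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The normalization}

By \eqref{eq:order}, no exponent below $1/2$ is possible in \eqref{eq:old} for an admissible $f$. The function $\xi$ in the upper bound cannot be replaced by a constant either. Indeed, \eqref{eq:lower} shows that for every $v>0$ the integers with $\Delta(n;f)>v\sqrt{\tau(n)}$ have lower density at least
\[
 \mathbb P(|X_1|>2\pi v)=e^{-4\pi^2v^2}.
\]

\subsection{The Diophantine condition}

Let $\alpha$ be a positive integer and let $c>0$. Choose the partial quotients of $\theta$ so that the denominators of its convergents satisfy $\exp(q_j^c)\le q_{j+1}\ll\exp(q_j^c)$. Then \eqref{eq:dioph} holds with $\eps=c$.

Put $q=q_j$ and $x=\exp(q^c/(2\alpha))$. For every $d\le x$, the point $\theta d^\alpha$ lies within $\exp(-q^c/2)$ of a multiple of $1/q$. For large $j$, some arc of length $1/(2q)$ therefore contains none of these points. For all but $o(x)$ integers $n\le x$ we have $\tau(n)=q^{c\log2+o(1)}$, and hence
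\[
 \Delta(n;f)\ge\frac{\tau(n)}{2q}=\tau(n)^{1-1/(c\log2)+o(1)}.
\]
So the conclusion of Theorem~\ref{thm:disc} fails when $c>2/\log2$. Moreover, all but $q$ of the gaps are $o(1/\tau(n))$. So the conclusion of Theorem~\ref{thm:poisson} fails when $c>1/\log2$.

\subsection{Correlated frequencies}

The limiting process need not be the one given by independent points. For $\alpha=1$, formula \eqref{eq:Gamma} gives
\[
 \E X_1\overline{X_2}=\sum_{j\ge0}2^{-j-1}\frac j{j+1}=1-\log2.
\]
The Fourier coefficients of a Brownian bridge at distinct positive frequencies are independent, so $W-W(0)$ is not a Brownian bridge in this case. The correlation comes from the pairs of divisors $d$ and $2d$.

\section{Conclusion and future work}\label{sec:end}

For admissible $f$, the discrepancy on the divisors of a typical integer has order $\sqrt{\tau(n)}$, the exponential sums are Gaussian, and the local statistics are Poisson. When $\alpha$ is not an integer, these results hold for every $\theta\ne0$.

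When $\alpha$ is an integer, a gap remains between \eqref{eq:dioph} and the examples of Section~\ref{sec:sharp}. We have not determined the exact set of $\theta$ for which each limit law holds. We also have no closed formula for the law of $\mathcal D_\alpha$ when $\alpha$ is rational. Finally, one may ask for the corresponding limit laws for general polynomials, where rational coefficients introduce periodic phases into the resonant terms.

\end{document}
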